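\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}

\begin{document}

\title[Cox rings of Chow quotients]{Finite generation of Cox rings for Chow quotients of quadrics and Grassmannians}
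\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth quadric of dimension $d$. We prove that the normalized Chow quotients of $X$ by all tori are Mori dream spaces if and only if $d$ is odd or $d\leq 4$, and for odd $d$ we compute their Cox rings. In the remaining dimensions, and on every Grassmannian other than the projective spaces and $\Gr(2,4)$, finite generation already fails for a torus of dimension two.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Problem 1.1]{bhk} H.~B\"aker, J.~Hausen and S.~Keicher asked whether the normalized Chow quotient of a Mori dream space $X$ by a torus is again a Mori dream space and, when it is, what its Cox ring is. For toric $X$ the quotient is toric by \cite{ksz}. The main theorem of \cite{bhk} gives a positive answer for $\CC^*$--actions on smooth quadrics, and the Cox ring is computed there under some conditions on the weights. In this article we decide for which quadrics the answer stays positive for tori of arbitrary dimension. The outcome depends on parity. On a quadric of odd dimension every torus gives a Mori dream space, whose Cox ring is a polynomial ring or an explicit hypersurface (Theorem \ref{odd}). On each quadric of even dimension at least $6$ there is an action of $(\CC^*)^2$ whose normalized Chow quotient is not a Mori dream space (Theorem \ref{even}). By the theorem of \cite{bhk} no smaller torus can have this property.

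The problem was motivated by Kapranov's description \cite{kap} of $\ol{M}_{0,n}$ as the Chow quotient of $\Gr(2,n)$ by a maximal torus, and by the question of Hu and Keel \cite{hk} whether this is a Mori dream space. Castravet and Tevelev \cite{ct} showed that it is not for large $n$. The bound was lowered in \cite{gk} and \cite{hkl}, and the case $n=7$ is treated in the recent preprint \cite{braun}. In all these examples the torus has dimension at least six. Together with \cite[Theorem 2.8]{bhk} they imply that the answer is negative for some $\CC^*$--action on an iterated quotient, but this gives no information about small tori acting on a given homogeneous space. Further Chow quotients of homogeneous spaces are described in \cite{bos} and \cite{bs} for maximal tori of small rank, and in \cite{os} for $\CC^*$. We will show that a two-dimensional torus acting on $\Gr(2,5)$ already gives a counterexample, and that on large Grassmannians most two-dimensional tori do (Theorem \ref{grass} and Corollary \ref{random}). As a consequence, the only minuscule varieties for which the answer is positive for all tori are the projective spaces and the quadric of dimension $4$ (Theorem \ref{laced}).

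We will work with the Chow quotient through the inverse limit of GIT quotients. Each codimension one wall between two chambers contributes a divisor to it. This is the exceptional divisor of the flip studied in \cite{thad}, which in the modular description of the inverse limit in \cite[Section 2]{mus} parametrizes orbits broken in two pieces. We choose the weights so that these divisors account for the boundary and the exceptional curve of a toric surface blown up at a general point. The idea of reducing to such a surface is that of \cite{ct}, where the examples of \cite{gnw} are used. Our surfaces are among those found by Gonz\'alez and Karu \cite{gk}.

Section $2$ computes the valuation attached to a wall. In Section $3$ we turn this into an obstruction to finite generation. Sections $4$ and $5$ deal with quadrics of even and of odd dimension, and Section $6$ with Grassmannians and other homogeneous spaces. Section $7$ lists the cases which we leave undecided.

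\section{Divisors on the inverse limit of GIT quotients}

All varieties are defined over $\CC$. As in \cite{bhk}, a Mori dream space is a normal projective variety whose class group and Cox ring are finitely generated. For Weil divisors $D_1,\dots,D_s$ on a normal projective variety $Y$ we write
$$R(Y;D_1,\dots,D_s)=\bigoplus_{a\in\ZZ^s}H^0\Big(Y,\sum a_iD_i\Big).$$
If $Y$ is a Mori dream space, all these rings are finitely generated. Conversely, $Y$ is a Mori dream space if $\Cl(Y)$ is finitely generated and this ring is finitely generated for some divisors which span $\Cl(Y)_{\QQ}$ (see \cite[Chapter 1]{adhl}). On a $\QQ$--factorial Mori dream space every nef divisor is semiample \cite{hk}.

Let a torus $T$ act with finite kernel on a normal projective variety $X$, and fix a linearized very ample line bundle. Twisting the linearization by rational characters $\theta$ of $T$ gives finitely many nonempty semistable loci $X^{ss}(\theta)$, with GIT quotients $X_\theta$.

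\begin{definition}\label{limit}
We denote by $Y$ the normalization of the closure of the image of
$$\bigcap_\theta X^{ss}(\theta)\longrightarrow\prod_\theta X_\theta .$$
\end{definition}

Thus $Y$ is the normalized main component of the inverse limit of the $X_\theta$. By \cite[Corollaries 2.6 and 2.7]{bhk} it is the normalized Chow quotient of $X$ by $T$. Its function field is $\CC(X)^T$. A group which acts on $X$ and on the line bundle, and commutes with $T$, acts on every $X_\theta$ and so on $Y$.

If $W$ is a normal variety with $\CC(W)\subseteq\CC(X)$, we will say that a valuation $\nu$ of $\CC(X)$ \emph{induces} a prime divisor $E\subset W$ when its restriction to $\CC(W)$ is a positive multiple of $\ord_E$.

\begin{lemma}\label{stable}
Let $V\subset X$ be an irreducible $T$--invariant closed subvariety whose general point has finite stabilizer.

a) Let $\nu$ be a valuation of $\CC(X)$ with center $V$, and let $y\in Y$ be the center of its restriction to $\CC(Y)$. Then $\cO_{X,V}^T\subseteq\cO_{Y,y}$.

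b) If $V$ is a divisor, then $\ord_V$ induces a prime divisor of $Y$.
\end{lemma}

\begin{proof}
The weight polytope of a general point of $V$ has full dimension, and this point is stable for any $\theta$ in the interior of the polytope. The stable locus has a geometric quotient which is open in $X_\theta$. The center of $\nu$ on $X_\theta$ is the image of the generic point of $V$, and its local ring is $\cO_{X,V}^T$. The proper birational morphism $Y\to X_\theta$ sends $y$ to this center, which proves a). If $V$ is a divisor, then so is its image in the normal variety $X_\theta$, and the strict transform of this image in $Y$ is the divisor required in b).
\end{proof}

\begin{definition}\label{wall}
Let $\Spec\CC[t_1,\dots,t_N]\subset X$ be a $T$--invariant open set on which the coordinates $t_i$ have weights $\psi_i$. Let $\lambda$ be a cocharacter of $T$ such that
\begin{itemize}
\item[i)] the weights $\psi_i$ with $\langle\lambda,\psi_i\rangle=0$ span $\lambda^\perp$ over $\QQ$;
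\item[ii)] both signs occur among the numbers $\langle\lambda,\psi_i\rangle$.
\end{itemize}
The monomial valuation $\nu$ given by $\nu(t_i)=\max(\langle\lambda,\psi_i\rangle,0)$ will be called a \emph{wall valuation} of this chart.
\end{definition}

The following is a form of the description of flips by weighted blow-ups in \cite{thad} and \cite[Section 2]{mus}. For toric varieties the same valuations appear in \cite[Section 4]{bhk}. We give a direct proof.

\begin{proposition}\label{wall divisor}
Every wall valuation induces a prime divisor of $Y$.
\end{proposition}

\begin{proof}
Divide the coordinates into groups $t_+,t_0,t_-$, of sizes $N_+,N_0,N_-$, according to the sign of $\langle\lambda,\psi_i\rangle$. Let $\nu'$ be the monomial valuation with $\nu'(t_i)=\max(-\langle\lambda,\psi_i\rangle,0)$. For a polynomial $f$ of weight $\psi$ we have $\nu(f)-\nu'(f)=\langle\lambda,\psi\rangle$. An invariant rational function is a quotient of two polynomials of the same weight, so $\nu$ and $\nu'$ agree on $\CC(Y)$. Let $y\in Y$ be their common center.

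Let $\Lambda_\pm$ be the lattice of invariant Laurent monomials in $t_0$ and $t_\pm$, and let $r=\dim T$. By i) and ii), $\Lambda_\pm$ has rank $N_0+N_\pm-r$ and $\Lambda_+\cap\Lambda_-$ has rank $N_0-r+1$. Hence the lattice $\Lambda$ generated by $\Lambda_+$ and $\Lambda_-$ has rank $N-r-1=\dim Y-1$.

The centers of $\nu$ and $\nu'$ in the chart are $\{t_+=0\}$ and $\{t_-=0\}$, and their general points have finite stabilizers. Applying Lemma \ref{stable} a) to both, we get $\CC[\Lambda]\subseteq\cO_{Y,y}$. Moreover $\nu$ vanishes on $\Lambda_-$, and on $\Lambda_+$ it equals $\nu'$, which vanishes there. Being monomial, $\nu$ vanishes on every nonzero element of $\CC[\Lambda]$. So $\CC[\Lambda]$ embeds in the residue field of $y$, and $y$ has codimension at most one.

Finally, by i) and ii) there is an invariant product of a positive power of a coordinate from $t_+$, a positive power of a coordinate from $t_-$, and a Laurent monomial in $t_0$. On it $\nu$ is positive. Thus $y$ has codimension exactly one, and the statement follows because $Y$ is normal.
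\end{proof}

\section{An obstruction to finite generation}

\begin{notation}
Let $a,b$ be rational numbers such that
\begin{equation}\label{ab}
a>\frac23,\qquad b>\frac12,\qquad a+b<\frac54 .
\end{equation}
Consider the projective toric surface with torus $\Spec\CC[\xi^{\pm1},\eta^{\pm1}]$ whose rays are spanned by
$$n_0=(-1,0),\qquad n_1=(a,1),\qquad n_2=(b-1,-1).$$
We denote by $S_{a,b}$ its blow-up at the point $\xi=\eta=1$. The prime divisors of $S_{a,b}$ are the exceptional curve, the three boundary divisors, and the strict transforms of the curves in the torus. A valuation which is monomial in $\xi,\eta$ induces the $i$-th boundary divisor when $(\nu(\xi),\nu(\eta))$ is a positive multiple of $n_i$.
\end{notation}

For $(a,b)=(\frac57,\frac8{15})$ the toric surface is $\PP(7,15,26)$. The next lemma is a special case of the main result of \cite{gk}, and we recall the argument.

\begin{lemma}[Gonz\'alez and Karu]\label{surface}
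$S_{a,b}$ is not a Mori dream space.
\end{lemma}

\begin{proof}
In the coordinates $u=\xi/\eta$, $v=\eta/\xi^2$ the rays are spanned by $(-1,2)$, $(-\sigma,-1)$ and $(\tau,-1)$, where
$$\sigma=\frac{1-a}{2a-1}\in(0,1),\qquad \tau=\frac{b}{2b-1}>\frac12 .$$
These are the inner normals of a triangle $\Delta$ whose lower side has slope $\frac12$ and whose upper sides have slopes $-\sigma$ and $\tau$. We put the right vertex of $\Delta$ at the origin, and scale $\Delta$ so that the vertical distance from the top vertex to the lower side is $1$. The left vertex is then $(-\omega,-\omega/2)$, with
$$\omega=\frac1{\sigma+1/2}+\frac1{\tau-1/2}=4(a+b-1)<1 .$$
Let $A$ be the pull-back to $S_{a,b}$ of the toric $\QQ$--divisor with polytope $\Delta$, let $E$ be the exceptional curve, and let $C$ be the strict transform of $\{v=1\}$. The number $A^2$ is twice the area of $\Delta$ and $A\cdot C$ is its width, so both equal $\omega$. As the toric surface has Picard number one, $C\equiv A-E$. The divisor $D=A-\omega E\equiv C+(1-\omega)E$ satisfies $D\cdot C=0$ and $D\cdot E>0$. Hence it is nef.

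Take $k>0$ such that $k\Delta$ is a lattice triangle, and let $w=k\omega$. A section of $kD$ is a Laurent polynomial $f(u,v)$ supported on $k\Delta$ and vanishing to order at least $w$ at $(1,1)$. The only lattice points of $k\Delta$ with first coordinate $0$ or $-1$ lie on the horizontal axis. So $\frac{\partial f}{\partial v}(u,1)$ is a combination of the $w-1$ monomials $u^{-w},\dots,u^{-2}$. It vanishes to order at least $w-1$ at $u=1$, hence it is zero. The only point of $k\Delta$ with first coordinate $-w$ is $(-w,-w/2)$, so the corresponding coefficient of $f$ is zero. Now $f(u,1)$ is a combination of $w$ consecutive monomials which vanishes to order at least $w$ at $u=1$, and it is zero as well.

Thus $C$ is in the base locus of $kD$ for all such $k$. The nef divisor $D$ on the $\QQ$--factorial surface $S_{a,b}$ is therefore not semiample.
\end{proof}

For the rest of this section $X=G/P$ is a homogeneous space of Picard number one, embedded by the ample generator of its Picard group. The connected reductive group $G$ acts linearly on the homogeneous coordinate ring $R=\bigoplus R_d$, which is a unique factorization domain. We fix a maximal torus $H\subset G$ and a subtorus $T\subseteq H$. Each $H$--fixed point of $X$ has a \emph{standard chart}, the locus where the corresponding extremal coordinate is nonzero. It is an affine space with a linear action of $H$.

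Let $\gamma$ be a cocharacter of $H$, with centralizer $L\subseteq G$, and let $\delta$ be the smallest weight of $\gamma$ on $R_1$. Subtracting $d\delta$ from the weights of $\gamma$ on $R_d$ defines a nonnegative grading of $R$. Let $R'$ be its part of degree zero. Notice that every factor in $R$ of a nonzero element of $R'$ lies in $R'$. The variety $F=\Proj R'$ is a component of the fixed locus of $\gamma$, homogeneous under $L$, and we call it a \emph{face} of $X$. We allow $\gamma=0$, in which case $F=X$. The inclusion $R'\subseteq R$ defines an $L$--equivariant rational map $\rho:X\dashrightarrow F$. At each $H$--fixed point of $F$ it is a coordinate projection from the standard chart of $X$ to that of $F$.

\begin{definition}\label{obstructed}
Let $K$ be the centralizer of $T$ in $L$. We say that $T$ is \emph{obstructed on $F$} if it acts on $F$ with finite kernel, and there is an identification $\CC(F)^K=\CC(S_{a,b})$, for some $a,b$ satisfying (\ref{ab}), such that each prime divisor of $S_{a,b}$ is induced by one of the following:
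\begin{itemize}
\item[i)] a $T$--invariant prime divisor of $F$ whose general point has finite stabilizer;
\item[ii)] a wall valuation of a standard chart of $F$.
\end{itemize}
\end{definition}

\begin{remark}\label{intrinsic}
A surjection of connected linear algebraic groups maps the centralizer of a torus onto the centralizer of its image. So when $L$ maps onto $\Aut^0(F)$, as it will in all our cases, the condition depends only on the action of $T$ on $F$.
\end{remark}

\begin{proposition}\label{criterion}
If $T$ is obstructed on some face of $X$, then the normalized Chow quotient $Y$ of $X$ by $T$ is not a Mori dream space.
\end{proposition}

\begin{proof}
The group $K$ is connected and reductive, contains $H$, and acts on $Y$. Write $S=S_{a,b}$. The inclusion $\CC(S)\subseteq\CC(X)^T$ gives a $K$--invariant rational map $\varphi:Y\dashrightarrow S$. We will need two observations.

$\bullet$ \emph{Every prime divisor of $S$ is dominated by a prime divisor of $Y$.} Indeed, the standard charts cover $F$, so a divisor as in Definition \ref{obstructed} i) is dominated by a $T$--invariant prime divisor of $X$. The general point of the latter has finite stabilizer, and Lemma \ref{stable} b) applies. The conditions of Definition \ref{wall} are preserved when coordinates are added, so a valuation as in ii) is the restriction of a wall valuation of $X$. To this we apply Proposition \ref{wall divisor}.

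$\bullet$ \emph{If $f\in\CC(Y)^K$ has no pole along the prime divisors of $Y$ which dominate $S$, then $f\in\CC(S)$.} Write $f=g/h$ with $g,h\in R$ coprime and homogeneous of the same degree. A prime factor $h_1$ of $h$ defines a component $V$ of the polar divisor of $f$ on $X$, which is $T$--invariant. If $V$ dominated $F$, its general point would have finite stabilizer, and by Lemma \ref{stable} b) it would induce a pole of $f$ on $Y$ dominating $S$. So $V$ does not dominate $F$, which means that $h_1$ divides a nonzero element of $R'$. It follows that $h\in R'$. Since $f$ is invariant under $\gamma$, also $g\in R'$. Thus $f\in\CC(F)^K=\CC(S)$.

The map $\varphi$ is defined in codimension one, so a Cartier divisor $D$ on $S$ has a pull-back $\varphi^*D$. This is a $K$--invariant Weil divisor on $Y$, depending additively on $D$, and none of its components dominates $S$. By the second observation a $K$--invariant section of $\varphi^*D$ is a function $f\in\CC(S)$. By the first, $\varphi^*(\operatorname{div}f+D)$ is effective if and only if $\operatorname{div}f+D$ is. Therefore
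$$H^0(Y,\varphi^*D)^K=H^0(S,D).$$
Choose Cartier divisors $D_1,D_2$ which span $\Cl(S)_\QQ$. If $Y$ were a Mori dream space, the ring $R(Y;\varphi^*D_1,\varphi^*D_2)$ would be finitely generated. As $K$ is reductive, the same would hold for its ring of invariants $R(S;D_1,D_2)$. This contradicts Lemma \ref{surface}.
\end{proof}

\section{Quadrics of even dimension}

Let $m\geq4$, and let $X\subset\PP^{2m-1}$ be the quadric $x_1y_1+\dots+x_my_m=0$. We let $T=(\CC^*)^2$ act with weight $\chi_i$ on $x_i$ and $-\chi_i$ on $y_i$, where
$$\chi_1=(2,6),\quad\chi_2=(2,11),\quad\chi_3=(-1,6),\quad\chi_4=(1,18),$$
and $\chi_i=\chi_1$ for $i\geq5$.

\begin{theorem}\label{even}
The normalized Chow quotient of $X$ by $T$ is not a Mori dream space.
\end{theorem}

\begin{proof}
We will show that $T$ is obstructed on $X$ itself, with $a=\frac57$ and $b=\frac8{15}$. These numbers satisfy (\ref{ab}), because $a+b=\frac{131}{105}<\frac54$.

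The eight weights $\pm\chi_1,\dots,\pm\chi_4$ are distinct, so the centralizer of $T$ in $SO_{2m}$ is $K=GL_{m-3}\times(\CC^*)^3$. Put
$$z_1=x_1y_1+\sum_{i\geq5}x_iy_i,\qquad z_j=x_jy_j\quad\mbox{for } j=2,3,4 .$$
These forms define a $K$--invariant rational map from $X$ to the plane
$$\Pi=\{z_1+z_2+z_3+z_4=0\}\subset\PP^3,$$
which is surjective on the locus where they do not all vanish. The group $GL_{m-3}$ is transitive on the pairs of a vector and a covector with a given nonzero pairing. So the general fiber is one $K$--orbit, and $\CC(X)^K=\CC(\Pi)$. Let
$$z_0=z_1+z_3=-(z_2+z_4),\qquad \xi=\frac{z_0}{z_3},\qquad\eta=-\frac{z_4}{z_0}.$$
The forms $z_0,z_3,z_4$ are homogeneous coordinates on $\Pi$, so $\xi$ and $\eta$ identify $\{z_0z_3z_4\neq0\}$ with the torus of $S_{a,b}$. The point $\xi=\eta=1$ is $\{z_1=z_2=0\}$.

Every curve in $\Pi$ is dominated by a $T$--invariant prime divisor of $X$. The general point of such a divisor has finite stabilizer. Indeed, the fixed linear spaces of a nontrivial one parameter subgroup of $T$ have codimension at least two in $\PP^{2m-1}$, and $X$ contains no linear space of codimension two. This accounts for the curves in the torus. It also accounts for the boundary divisor of $n_0$, which is the line $z_3=0$.

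The other three divisors of $S_{a,b}$ come from walls. For a cocharacter $\lambda$ write $w_i=\langle\lambda,\chi_i\rangle$. The standard chart $x_p\neq0$ has the coordinates $x_i/x_p$ and $y_i/x_p$ for $i\neq p$, of weights $\pm\chi_i-\chi_p$. We use the following choices of $\lambda$ and $p$. The last column gives a coordinate whose weight is nonzero and orthogonal to $\lambda$.
$$\begin{array}{c|c|c|c}
\lambda & (w_1,w_2,w_3,w_4) & p & \\ \hline
(1,0) & (2,2,-1,1) & 4 & y_3/x_4\\
(0,1) & (6,11,6,18) & 3 & x_1/x_3\\
(29,-3) & (40,25,-47,-25) & 2 & y_4/x_2
\end{array}$$
In each row $w_p>0$ is the minimum of the $|w_i|$, and it is not their maximum. So both conditions of Definition \ref{wall} hold, and we get a wall valuation $\nu$. The three functions $z_j/x_p^2$ with $1\leq j\leq 4$, $j\neq p$, are polynomials in disjoint sets of coordinates, and they are homogeneous for $\nu$ of degree
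$$\max(w_j-w_p,0)+\max(-w_j-w_p,0)=|w_j|-w_p .$$
Hence $\nu$ restricts on $\Pi$ to the monomial valuation with weights $|w_j|-w_p$ in these three homogeneous coordinates $z_j$.

In the first row $(z_1,z_2,z_3)$ have weights $(1,1,0)$. This is the order of vanishing at the point $z_1=z_2=0$, so $\nu$ induces the exceptional curve.

In the second row $(z_1,z_2,z_4)$ have weights $(0,5,12)$. The initial forms of $z_0,z_3,z_4$ are $-z_2,-z_1,z_4$, which are algebraically independent. So the valuation is monomial in $(z_0,z_3,z_4)$, with weights $(5,0,12)$, and $(\nu(\xi),\nu(\eta))=(5,7)=7n_1$.

In the third row $(z_1,z_3,z_4)$ have weights $(15,22,0)$, and the initial form of $z_0$ is $z_1$. So the valuation is monomial in $(z_0,z_3,z_4)$, with weights $(15,22,0)$, and $(\nu(\xi),\nu(\eta))=(-7,-15)=15n_2$.

The theorem now follows from Proposition \ref{criterion}.
\end{proof}

\section{Quadrics of odd dimension and their Cox rings}

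Let $m\geq2$, and let $X\subset\PP^{2m}$ be the quadric $z^2=x_1y_1+\dots+x_my_m$. The maximal torus $H=(\CC^*)^m$ of $\Aut(X)$ scales $x_i$ by $t_i$ and $y_i$ by $t_i^{-1}$, and fixes $z$. Up to conjugation, any torus acts through a subtorus $T\subseteq H$. Forgetting $z$ gives a double cover $X\to\PP^{2m-1}$. What distinguishes this case is that the covering involution is the element $\iota=(-1,\dots,-1)$ of the connected group $H$.

\begin{notation}
Let $M$ be the lattice of $T$--invariant Laurent monomials of degree zero in the $x_i$ and $y_i$. The normalized Chow quotient $W$ of $\PP^{2m-1}$ by $T$ is a projective toric variety with character lattice $M$. Its fan is the quotient fan of the fan of $\PP^{2m-1}$ (see \cite{ksz} and \cite[Proposition 2.4]{bhk}). We denote by $o_1,\dots,o_l$ the orders of vanishing along the boundary divisors of $W$.

Assume $\iota\notin T$. Then some character $\prod t_i^{c_i}$ of $H$ with $c=\sum c_i$ odd is trivial on $T$. The Laurent monomial $\mu=(x_1y_1)^{(1-c)/2}\prod x_i^{c_i}$ is $T$--invariant of degree one. We put
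$$q_i=\frac{x_iy_i}{\mu^2}\in M,\qquad b_j=\min_i o_j(q_i),\qquad e_j=\begin{cases}1&\mbox{if $b_j$ is even,}\\ 2&\mbox{if $b_j$ is odd.}\end{cases}$$
\end{notation}

\begin{theorem}\label{odd}
The normalized Chow quotient $Y$ of $X$ by $T$ is a Mori dream space. More precisely:

a) If $\iota\in T$, then $Y=W$, and the Cox ring of $Y$ is a polynomial ring.

b) If $\iota\notin T$, then $\Cl(Y)$ is the cokernel of $(e_1o_1,\dots,e_lo_l):M\to\ZZ^l$, and the Cox ring of $Y$ is
$$\CC[U_1,\dots,U_l,Z]\Big/\Big(Z^2-\sum_{i=1}^m\prod_{j=1}^lU_j^{e_j(o_j(q_i)-b_j)}\Big).$$
Here $\deg U_j$ is the class of the $j$-th basis vector, and $\deg Z=-\sum_j\frac{e_jb_j}2\deg U_j$.
\end{theorem}

\begin{proof}
The semistable loci of $X$ are the preimages of those of $\PP^{2m-1}$, and the induced morphisms between the GIT quotients are finite. By Definition \ref{limit}, $Y$ is the normalization of $W$ in $\CC(X)^T$, and $\CC(W)$ is the subfield fixed by $\iota$. This proves a).

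In case b) the function $\zeta=z/\mu$ generates $\CC(Y)$ over $\CC(W)$, and it satisfies $\iota\zeta=-\zeta$ and $\zeta^2=\sum q_i$. The Galois group $\{1,\iota\}$ is transitive on the prime divisors of $Y$ lying over the $j$-th boundary divisor of $W$. On the other hand the connected group $H$, which contains $\iota$, preserves each of them. So there is only one such divisor $E_j$. Its ramification index is $e_j$, because $o_j(\zeta^2)=b_j$. Since $\iota$ preserves $\ord_{E_j}$, for $f,g\in\CC(W)$ we have
\begin{equation}\label{order}
\ord_{E_j}(f+g\zeta)=e_j\min\Big(o_j(f),\,o_j(g)+\frac{b_j}2\Big).
\end{equation}

Next we describe $Y^\circ=Y\setminus\bigcup E_j$. The homogeneous coordinate ring of $X$ is a unique factorization domain in which the $x_i$ and $y_i$ are prime, as $m\geq2$. Inverting them we get a unique factorization domain $B$, whose units are the scalar multiples of Laurent monomials. The sublattice $M$ of the lattice of all Laurent monomials is saturated. If $M'$ is a complement, then
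$$B=\big(\CC[M]\oplus\CC[M]\zeta\big)\otimes\CC[M'].$$
So $\CC[M]\oplus\CC[M]\zeta$ is a unique factorization domain with group of units $\CC^*\times M$. In particular it is normal, and therefore it is the coordinate ring of $Y^\circ$. It follows that the $E_j$ generate $\Cl(Y)$, and that the relations are the divisors of the elements of $M$.

By (\ref{order}), the space $H^0(Y,\sum d_jE_j)$ has a basis formed by the functions $f\zeta^\epsilon$, with $f\in M$ and $\epsilon\in\{0,1\}$, for which all the integers
$$k_j=d_j+e_j\Big(o_j(f)+\frac{\epsilon b_j}2\Big)$$
are nonnegative. Let $U_j$ be the canonical section of $E_j$, and let $Z$ be the function $\zeta$ viewed as a section of $-\sum\frac{e_jb_j}2E_j$. In the Cox ring the basis element above is $Z^\epsilon\prod U_j^{k_j}$, and we obtain in this way each monomial of the given degree with $\epsilon\leq1$ exactly once. So the Cox ring is free over the polynomial ring $\CC[U_1,\dots,U_l]$, with basis $1,Z$. The equation $\zeta^2=\sum q_i$ becomes the stated relation.
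\end{proof}

For $T=\CC^*$, and under additional conditions on the weights, a presentation of this shape was obtained in \cite[Theorem 1.3]{bhk}.

\begin{theorem}\label{quadrics}
Let $X$ be a smooth quadric of dimension $d\geq1$. The normalized Chow quotients of $X$ by all tori are Mori dream spaces if and only if $d$ is odd or $d\leq4$. In every other dimension there is a counterexample with a two-dimensional torus.
\end{theorem}

\begin{proof}
By Theorems \ref{even} and \ref{odd} only $d=1,2,4$ remain. For $d\leq2$ the quadric is toric and \cite{ksz} applies. For $d=4$, the field of invariants of a maximal torus $H\supseteq T$ is the function field of the line $z_1+z_2+z_3=0$, where $z_i=x_iy_i$. So $Y$ is a normal rational projective variety on which $H/T$ acts with complexity one. Such a variety has finitely generated class group and Cox ring \cite{hs}.
\end{proof}

\section{Grassmannians and other homogeneous spaces}

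Let $T=(\CC^*)^2$ act on $\CC^n$ with weights $\chi_1,\dots,\chi_n\in\ZZ^2$, and consider the induced action on the Grassmannian $\Gr(k,n)$ of $k$--dimensional subspaces.

\begin{theorem}\label{grass}
Let $n\geq5$ and $2\leq k\leq n-2$. Assume that in some affine coordinates on $\QQ^2$ five of the weights are
$$(a,b),\quad(1,0),\quad(0,1),\quad(0,0),\quad(c,d),$$
where $a,b$ satisfy (\ref{ab}) and $c,d\geq1$. Then the normalized Chow quotient of $\Gr(k,n)$ by $T$ is not a Mori dream space.
\end{theorem}

\begin{proof}
We may assume that the five weights are $\chi_1,\dots,\chi_5$, in this order. Duality changes the signs of the weights and preserves the hypothesis, so we may also assume $k\leq n-3$. The subspaces which contain the basis vectors with indices $6,\dots,k+3$ and lie in the span of the first $k+3$ basis vectors form a face $F\cong\Gr(2,5)$. We will check that $T$ is obstructed on $F$.

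Let $p_{ij}$ be the Pl\"ucker coordinates on $F$. The standard chart $p_{45}\neq0$ consists of the row spaces of the matrices
$$\begin{pmatrix}s_1&s_2&s_3&1&0\\ t_1&t_2&t_3&0&1\end{pmatrix}.$$
Up to a common sign, $s_i$ has weight $\chi_i-\chi_4$ and $t_i$ has weight $\chi_i-\chi_5$. As the five weights are distinct, $K$ acts on $F$ as the full diagonal torus. Its field of invariants is generated by
$$\xi=\frac{s_1t_3}{t_1s_3},\qquad\eta=\frac{s_2t_3}{t_2s_3}.$$

The fixed components of a nontrivial one parameter subgroup of $\Aut(F)$ have dimension at most $4$, so the general point of any divisor of $F$ has finite stabilizer. The map $(\xi,\eta):(\CC^*)^6\to(\CC^*)^2$ is surjective, so each curve in the torus of $S_{a,b}$ is induced by an invariant prime divisor of $F$. The divisor $t_1=0$ induces the boundary divisor of $n_0$. Furthermore
$$\xi-1=\frac{p_{13}p_{45}}{p_{41}p_{35}},\qquad\eta-1=\frac{p_{23}p_{45}}{p_{42}p_{35}}.$$
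Both functions vanish along the prime divisor $p_{45}=0$. Their ratio is a cross-ratio of the first four columns, which is not constant on this divisor. Hence $p_{45}=0$ induces the exceptional curve.

Let $\lambda_1,\lambda_2$ be cocharacters which are positive multiples of the linear parts of the two affine coordinates. Up to a positive factor, the weights of $\lambda_1$ are $(a,1,0)$ on $(s_1,s_2,s_3)$ and $(a-c,1-c,-c)$ on $(t_1,t_2,t_3)$. The weight of $s_3$ spans $\lambda_1^\perp$, so we have a wall valuation. It vanishes on the $t_i$, and $(\nu(\xi),\nu(\eta))$ is a positive multiple of $(a,1)=n_1$. In the same way the weights of $\lambda_2$ are $(b,0,1)$ and $(b-d,-d,1-d)$, the weight of $s_2$ spans $\lambda_2^\perp$, and the wall valuation gives $(b-1,-1)=n_2$. We conclude by Proposition \ref{criterion}.
\end{proof}

For example, the theorem applies to $\Gr(2,5)$ with the weights $(5,8)$, $(7,0)$, $(0,15)$, $(0,0)$, $(7,15)$. The quotient is then a fourfold.

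\begin{corollary}\label{random}
There are constants $\beta<1$ and $N_0$ with the following property. Let $N\geq N_0$, $n\geq 5$ and $2\leq k\leq n-2$, and choose $\chi_1,\dots,\chi_n$ independently and uniformly in $\{1,\dots,N\}^2$. Then the normalized Chow quotient of $\Gr(k,n)$ is a Mori dream space with probability at most $\beta^{\lfloor n/5\rfloor}$.
\end{corollary}

\begin{proof}
The inequalities (\ref{ab}) together with $c,d>1$ define a nonempty open set of ordered five-tuples of points in $\RR^2$, invariant under affine transformations. So for large $N$ five random weights satisfy the hypothesis of Theorem \ref{grass} with probability at least some fixed $1-\beta>0$. We apply this to $\lfloor n/5\rfloor$ disjoint groups of weights.
\end{proof}

Below $\OG(2,8)$ denotes the variety of lines on the quadric of dimension $6$. It is not minuscule, and every minuscule variety is homogeneous under a simply laced group, so the statement covers all minuscule varieties.

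\begin{theorem}\label{laced}
Let $G$ be a simple, simply laced group and $P$ a maximal parabolic subgroup, with $X=G/P$ different from $\OG(2,8)$. The following are equivalent:

a) The normalized Chow quotient of $X$ by every torus is a Mori dream space.

b) The same holds for every torus of dimension two.

c) $X$ is a projective space or the quadric of dimension $4$.
\end{theorem}

\begin{proof}
Clearly a) implies b), and c) implies a) by \cite{ksz} and Theorem \ref{quadrics}. Assume that c) fails, take $G$ simply connected, and let $\alpha$ be the node of the Dynkin diagram corresponding to $P$. A connected subdiagram $J$ containing $\alpha$ determines a face of $X$, by taking for $\gamma$ a cocharacter which vanishes on the simple roots in $J$ and has the same suitable sign on all the others. This face is the homogeneous space of the marked diagram $(J,\alpha)$.

If $\alpha$ is an end of the diagram, then $G$ is of type $D$ or $E$. Let $J$ consist of the path from $\alpha$ to the branch node and the two other neighbors of the branch node. The face is a quadric of even dimension at least $6$. If $\alpha$ is not an end, then the diagram is neither $A_3$ nor $D_4$, and $\alpha$ is an interior node of a subdiagram $J$ of type $A_4$. The face is then $\Gr(2,5)$.

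In both cases the proof of Theorem \ref{even} or of Theorem \ref{grass} provides a two-dimensional torus of automorphisms of the face which is obstructed on it. We lift it, up to isogeny, to a subtorus of $H$. By Remark \ref{intrinsic} and Proposition \ref{criterion}, b) fails.
\end{proof}

\section{Further questions}

Which individual tori acting on a quadric of even dimension give a Mori dream space? This is so for all tori of dimension one by \cite{bhk}, and Theorem \ref{even} shows that it is not so for all tori of dimension two. We have no criterion in terms of the weights. One would expect such a criterion to involve deciding which toric surfaces remain Mori dream spaces after blowing up a general point.

Proposition \ref{criterion} applies to groups of any type. For instance, the homogeneous spaces of types $B_n$ and $C_n$ attached to the $k$-th node have $\Gr(2,5)$ as a face when $n\geq5$ and $2\leq k\leq n-2$, so they also carry a two-dimensional torus whose normalized Chow quotient is not a Mori dream space. On the other hand $\OG(2,8)$ and the Lagrangian Grassmannians have neither $\Gr(2,5)$ nor a quadric of even dimension at least $6$ among their faces, and our arguments do not apply to them.

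\end{document}
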